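\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Sy}{\mathsf{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Flatness by transposition]{Flatness of the simply-laced quantum connections by transposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rembado's theorem that the simply-laced quantum connections are strongly flat. After symmetrisation, the only possible quantum correction to the bracket of two Hamiltonians is a torus-invariant polynomial of degree at most two which changes sign under matrix transposition, and every such polynomial is zero. The classical flatness and the reductions to the KZ, Casimir and dynamical connections are also proved.
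\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $\mathfrak{g} = \mathfrak{gl}_n(\C)$, with matrix units $e_{pq}$, and put $\Omega = \sum_{p,q} e_{pq} \otimes e_{qp}$. The Knizhnik--Zamolodchikov connection (KZ)~\cite{KZ} on the space of $N$ distinct points $t_1,\dotsc,t_N \in \C$ is
\[
	d - \sum_i \wh{H}_i \, dt_i, \qquad \text{where} \qquad \wh{H}_i = \sum_{m \neq i} \frac{\Omega^{(im)}}{t_i - t_m} \in U(\mathfrak{g})^{\otimes N} .
\]
It is \emph{strongly flat}: the $\wh{H}_i$ commute, and the 1-form $\sum_i \wh{H}_i \, dt_i$ is closed.

Reshetikhin~\cite{Res} and Harnad~\cite{Har} obtained KZ by quantising the Schlesinger system. The Casimir connection of De Concini and Millson--Toledano Laredo (DMT)~\cite{MTL} and the dynamical connection of Felder--Markov--Tarasov--Varchenko (FMTV)~\cite{FMTV} are related in the same way to irregular isomonodromy problems~\cite{Boa02,Rem}. The three classical systems belong to Boalch's family of \emph{simply-laced isomonodromy systems}~\cite{Boa12}, which are attached to complete $k$-partite graphs. Rembado quantised the whole family and proved the following.

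\begin{thm*}[\cite{Rem}]
	For every complete $k$-partite graph, every choice of dimensions and every reading, the simply-laced isomonodromy system has a strongly flat quantisation, namely the universal simply-laced quantum connection. Its quantum Hamiltonian reductions include KZ, and systems semiclassically equivalent to DMT and FMTV.
\end{thm*}

We know of two approaches to the flatness. The proof in~\cite{Rem} starts from Boalch's classical theorem. It develops a calculus of anchored cycles, lists the cycles which can occur in a commutator, and checks case by case that the classical cancellations survive. Yamakawa~\cite{Yam} instead quantises the systems with the theory of Manin matrices~\cite{CF} and Talalaev's quantum spectral curve~\cite{Tal}.

Here we prove the theorem, for the Hamiltonians of~\cite{Rem}, without either tool and without expanding the commutator of any two Hamiltonians. The classical Hamiltonians are polynomials of degree at most four in the entries $x_{pq}$ of a matrix. They are invariant under diagonal conjugation and under transposition, and transposition reverses the Poisson bracket. Hence the commutator of their symmetrisations differs from the symmetrised Poisson bracket by a term which is
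\begin{enumerate}
	\item of degree at most $4 + 4 - 6 = 2$;
	\item invariant under diagonal conjugation, and so a combination of $1$ and the products $x_{pq}x_{qp}$;
	\item odd under transposition.
\end{enumerate}
The last two properties force it to vanish. The ordering chosen in~\cite{Rem} differs from symmetrisation by terms which commute with all invariants, and flatness follows.

The ingredients have precedents. The bound in (1) is a familiar property of the Moyal bracket~\cite{Moy}, and deducing commutativity from an anti-involution is Gelfand's trick. In enveloping algebras, Tarasov~\cite{Tar} quantised Poisson-commuting families by symmetrisation, and Yakimova~\cite{Yak} uses the antipode to constrain the commutators of symmetrised elements. We include a proof of the classical flatness, so that nothing is borrowed from it. That proof uses the spectral curve of Boalch's matrix~\cite[\S~2]{Boa12}, in the spirit of~\cite{AHH,Yam}, and we claim no novelty for the method. The contribution of this article is the passage from the classical to the quantum statement, in Proposition~\ref{prop:key} and Lemma~\ref{lem:ordering}.

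\subsection*{Layout of the article}

In \S~\ref{sec:classical} we write down the classical systems and prove their flatness.

In \S~\ref{sec:weyl} we show that symmetrisation preserves the brackets of transposition-invariant, torus-invariant polynomials of degree at most four.

In \S~\ref{sec:connection} we define the quantum connection and state its flatness (Theorem~\ref{thm:main}), which is proved in \S~\ref{sec:flatness}.

In \S~\ref{sec:reduction} we treat KZ, DMT and FMTV together (Theorem~\ref{thm:reduction}).

We work over $\C$. Sections~\ref{sec:classical}--\ref{sec:flatness} use only linear algebra and the definition and basic properties of the Weyl algebra.

\section{Simply-laced isomonodromy systems}
\label{sec:classical}

\subsection{The Hamiltonians}

Let $I$ be a finite set divided into $k \geq 2$ parts, and write $I_i$ for the part containing $i$. The complete $k$-partite graph $\mathcal{G}$ joins $i$ to $j$ exactly when $j \notin I_i$. A \emph{reading} is a map $a \colon I \to \C \cup \{\infty\}$ whose nonempty fibres are the parts. We put $I^{\infty} = a^{-1}(\infty)$, which may be empty. The space of times is
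\[
	\mathbf{B} = \bigl\{ t \in \C^I \bigm| t_i \neq t_m \text{ for all } i \in I, \ m \in I_i \setminus \{i\} \bigr\} .
\]

Choose spaces $V_i = \C^{d_i}$ and put $V = \bigoplus_i V_i$. The phase space $\mathbb{M} \subseteq \End(V)$ consists of the matrices $\Gamma$ whose blocks $B_{ij} \colon V_j \to V_i$ vanish for $j \in I_i$. The entries of $\Gamma$ are denoted $x_{pq}$. A quantity attached to nodes may also be indexed by basis vectors, each vector standing for its node.

For adjacent nodes $i,j$ define constants by
\[
	(\phi_{ij},\varepsilon_{ij}) =
	\begin{cases}
		\bigl( (a_i - a_j)^{-1}, \, 1 \bigr), & i,j \notin I^{\infty}, \\
		(1, \, 0), & j \in I^{\infty}, \\
		(-1, \, -a_j), & i \in I^{\infty} .
	\end{cases}
\]
Thus $\phi_{ji} = -\phi_{ij}$, and $\phi_{ij}$ depends only on the parts of $i$ and $j$.\footnote{The sign of $\phi$ at infinity is that of~\cite[\S~3]{Boa12}. The opposite sign is printed in~\cite[\S~1]{Rem}, but it is Boalch's sign which gives the form $\Tr(dQ \wedge dP)$ used in~\cite[\S\S~7--9]{Rem}.} The symplectic form $\frac12 \sum \phi_{ij} \Tr(dB_{ij} \wedge dB_{ji})$ makes $A_0 = \C[\mathbb{M}]$ a Poisson algebra, with
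\begin{equation}
	\label{eq:bracket}
	\{x_{pq},x_{qp}\} = \phi_{pq}^{-1}
\end{equation}
and all other brackets of coordinates equal to zero.

\begin{defn}
	The simply-laced isomonodromy system is the 1-form $\varpi = \sum_i H_i \, dt_i$, where
	\begin{equation}
		\label{eq:classical}
		\begin{split}
			H_i ={}& \sum_{m \in I_i \setminus \{i\}} \ \sum_{j,l \notin I_i} \frac{\phi_{ij}\phi_{il}}{t_i - t_m} \Tr(B_{ij}B_{jm}B_{ml}B_{li}) \\
			&+ \sum_{j,l \notin I_i} \phi_{ij}\phi_{il} \Tr(B_{ij}B_{jl}B_{li})
			+ \sum_{j \notin I_i} \phi_{ij}^2 (t_j - \varepsilon_{ij}t_i) \Tr(B_{ij}B_{ji}) .
		\end{split}
	\end{equation}
\end{defn}

\begin{rem}
	This is the block expansion of Boalch's form, which in the notation of~\cite[\S~1]{Rem} reads
	\[
		\tfrac12 \Tr\bigl(\widetilde{\Xi\Gamma}\,\delta(\Xi\Gamma)\bigr) - \Tr\bigl(\Xi(\Gamma + \wh{T})\Xi \, d\wh{T}\bigr) + \Tr(X^2T \, dT) + \Tr(PAQT^{\infty}dT^{\infty}) .
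	\]
	Here $\Xi$ has blocks $\phi_{ij}B_{ij}$ and $\wh{T} = \sum_i t_i \Id_i$. The first summand gives the quartic terms of~\eqref{eq:classical}. The second gives the cubic terms and the quadratic terms containing $t_j$. The last two give the terms containing $\varepsilon_{ij}$, for $i \notin I^{\infty}$ and $i \in I^{\infty}$ respectively.
\end{rem}

Let $\mathbb{T} \subseteq \GL(V)$ be the diagonal torus, acting on $\mathbb{M}$ by conjugation. Let $\tau$ be the automorphism $x_{pq} \mapsto x_{qp}$ of $A_0$, induced by transposition.

\begin{thm}[cf.~\cite{Boa12}]
	\label{thm:classical}
	The $H_i$ are invariant under $\mathbb{T}$ and $\tau$. Moreover $\{H_i,H_j\} = 0$ for all $i,j \in I$, and $d\varpi = 0$.
\end{thm}

\subsection{The spectral curve}

Put $(\alpha_i,\beta_i) = (1,-a_i)$ for $i \notin I^{\infty}$ and $(\alpha_i,\beta_i) = (0,1)$ for $i \in I^{\infty}$. Then
\begin{equation}
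	\label{eq:wedge}
	\alpha_i\beta_j - \beta_i\alpha_j =
	\begin{cases}
		\phi_{ij}^{-1}, & j \notin I_i, \\
		0, & j \in I_i .
	\end{cases}
\end{equation}
Fix $t \in \mathbf{B}$ and set $\ell_i = \alpha_i y + \beta_i z - t_i$. Let $\alpha$, $\beta$, $L$ be the diagonal matrices acting on $V_i$ by $\alpha_i$, $\beta_i$, $\ell_i$. Let $\mathcal{C}_t \subseteq A_0$ be the unital subalgebra generated by the coefficients of
\[
	\Delta(y,z) = \det(L - \Gamma) \in A_0[y,z] .
\]

\begin{lem}
	\label{lem:commutative}
	The algebra $\mathcal{C}_t$ is Poisson-commutative.
\end{lem}

\begin{proof}
	Let $M$ and $M'$ be the values of $L - \Gamma$ at $(y,z)$ and $(y',z')$. By density we may assume that $y \neq y'$ and that $M,M'$ have inverses $G,G'$. Since $\partial \log\det M / \partial x_{pq} = -G_{qp}$, equations~\eqref{eq:bracket} and~\eqref{eq:wedge} give
	\[
		\{\log\det M, \log\det M'\} = \sum_{p,q} (\alpha_p\beta_q - \beta_p\alpha_q) G_{qp}G'_{pq} = \Tr\bigl( \beta (G\alpha G' - G'\alpha G) \bigr) .
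	\]
	Now $G(M - M')G' = G' - G = G'(M - M')G$. Multiply the two outer expressions by $\beta$, take traces, and substitute $M - M' = (y - y')\alpha + (z - z')\beta$. The terms in $z - z'$ cancel by cyclicity, leaving
	\[
		(y - y') \Tr\bigl( \beta (G\alpha G' - G'\alpha G) \bigr) = 0 .
	\]
	Hence $\{\Delta(y,z),\Delta(y',z')\} = 0$.
\end{proof}

\begin{lem}
	\label{lem:spectral}
	One has $H_i \in \mathcal{C}_t$ for all $i \in I$.
\end{lem}

\begin{proof}
	Substitute $(y,z) = (a_i s + u, s)$ if $i \notin I^{\infty}$, and $(y,z) = (-s,u)$ if $i \in I^{\infty}$. In both cases $\ell_m = u - t_m$ for $m \in I_i$, and $\ell_j = \phi_{ij}^{-1}s + \varepsilon_{ij}u - t_j$ for $j \notin I_i$. The latter gives
	\begin{equation}
		\label{eq:expansion}
		\ell_j^{-1} = \phi_{ij}s^{-1} + \phi_{ij}^2(t_j - \varepsilon_{ij}u)s^{-2} + O(s^{-3}) .
	\end{equation}
	Expand $L^{-1}\Gamma$ as a power series in $s^{-1}$. Its constant term has square zero, since no two nodes of $I_i$ are adjacent. We therefore have an identity of formal series
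	\[
		-\log \frac{\Delta}{\det L} = -\log\det(1 - L^{-1}\Gamma) = \sum_{n \geq 1} \frac1n \sum_{(i_1,\dotsc,i_n)} \frac{\Tr(B_{i_1i_2} \dotsm B_{i_ni_1})}{\ell_{i_1} \dotsm \ell_{i_n}} ,
	\]
	where the inner sum runs over closed walks in $\mathcal{G}$. Take the coefficient of $s^{-2}$, and then its residue at $u = t_i$. On the left the coefficients lie in $\mathcal{C}_t \otimes \C(u)$, so we obtain an element of $\mathcal{C}_t$.

	On the right, a walk can contribute only if it visits $i$ and makes at most two visits outside $I_i$. Up to rotation it is then $(i,j)$, $(i,j,l)$ or $(i,j,m,l)$, with $j,l \notin I_i$ and $m \in I_i$. If $m = i$ the coefficient of $s^{-2}$ is a multiple of $(u - t_i)^{-2}$ with no residue. Each remaining walk visits $i$ once, so its $n$ rotations are distinct and cancel the factor $1/n$. By~\eqref{eq:expansion} the three types of walk have weights
	\[
		\phi_{ij}^2(t_j - \varepsilon_{ij}t_i), \qquad \phi_{ij}\phi_{il}, \qquad \frac{\phi_{ij}\phi_{il}}{t_i - t_m} .
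	\]
	Their total is~\eqref{eq:classical}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
	As $L$ is diagonal, $\Delta$ is invariant under $\mathbb{T}$ and $\tau$. The two lemmas thus give the invariance and the vanishing of the brackets.

	For closedness, consider each degree in turn. The coefficient of $(t_i - t_m)^{-1}$ in $H_i$ is symmetric in $i$ and $m$, so the quartic part of $\varpi$ is a combination of the forms $d\log(t_i - t_m)$ with coefficients independent of $t$. The cubic part does not depend on $t$. For $j \neq i$, the $t_j$-derivative of the quadratic part of $H_i$ is $\phi_{ij}^2\Tr(B_{ij}B_{ji})$ if $j \notin I_i$ and zero otherwise, and this is symmetric in $i$ and $j$.
\end{proof}

\section{Symmetrisation and transposition}
\label{sec:weyl}

The Weyl algebra $A$ is generated by elements $\wh{x}$, depending linearly on $x \in \mathbb{M}^*$, with relations $[\wh{x},\wh{x}'] = \{x,x'\}$. It is filtered by order, with symbol maps $\sigma_d$ and $\gr A = A_0$. The Rees algebra $\Rees(A) = \bigoplus_d A_{\leq d}\hslash^d$ carries the \emph{semiclassical limit} $\sum_d f_d\hslash^d \mapsto \sum_d \sigma_d(f_d) \in A_0$.

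\emph{Symmetrisation} is the $\mathbb{T}$-equivariant linear bijection $\Sy \colon A_0 \to A$ which sends a product of linear functions to the average of all its orderings. If $f$ has homogeneous components $f_d$ we write $\Sy_{\hslash}(f) = \sum_d \Sy(f_d)\hslash^d \in \Rees(A)$. Finally put
\[
	[f,g]_{\star} = \Sy^{-1}\bigl[ \Sy(f),\Sy(g) \bigr] \in A_0 .
\]
For $f,g$ homogeneous of degrees $d,e$, the Leibniz rule shows that $[f,g]_{\star} - \{f,g\}$ has degree less than $d + e - 2$.

\begin{lem}
	\label{lem:anti}
	Let $\lambda$ be an automorphism of $A_0$ induced by a linear automorphism of $\mathbb{M}^*$ with $\{\lambda x,\lambda x'\} = -\{x,x'\}$. Then $\lambda[f,g]_{\star} = -[\lambda f,\lambda g]_{\star}$ for all $f,g \in A_0$.
\end{lem}

\begin{proof}
	By the defining relations, $\wh{x} \mapsto \wh{\lambda x}$ extends to an anti-automorphism $\wh{\lambda}$ of $A$. Reversing the factors does not change an average over all orderings, so $\wh{\lambda} \circ \Sy = \Sy \circ \lambda$. An anti-automorphism reverses commutators, and the claim follows.
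\end{proof}

\begin{prop}
	\label{prop:key}
	If $f,g \in A_0$ have degree at most four and are invariant under $\mathbb{T}$ and $\tau$, then
	\[
		\bigl[ \Sy_{\hslash}(f),\Sy_{\hslash}(g) \bigr] = \hslash^2 \, \Sy_{\hslash}\bigl( \{f,g\} \bigr) .
	\]
\end{prop}

\begin{proof}
	Both $\mathbb{T}$ and $\tau$ preserve degrees, so we may take $f,g$ homogeneous, of degrees $d,e \leq 4$. We must show that $\rho = [f,g]_{\star} - \{f,g\}$ vanishes. It is the sum of the components of $[f,g]_{\star}$ of degree less than $d + e - 2$.

	Apply Lemma~\ref{lem:anti} to $\lambda x = \sqrt{-1}\,x$. It shows that $[f,g]_{\star}$ has components only in degrees congruent to $d + e - 2$ modulo $4$. Hence $\deg \rho \leq d + e - 6 \leq 2$.

	Next, $\rho$ is $\mathbb{T}$-invariant. Each coordinate $x_{pq}$ has $p \neq q$, so the invariant monomials of degree at most two are $1$ and the $x_{pq}x_{qp}$. They are all fixed by $\tau$, whence $\tau\rho = \rho$.

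	Finally, by~\eqref{eq:bracket} Lemma~\ref{lem:anti} also applies to $\lambda = \tau$, and it gives $\tau\rho = -\rho$. Thus $\rho = 0$.
\end{proof}

\section{Universal simply-laced quantum connection}
\label{sec:connection}

Let $\wh{B}_{ij}$ be the matrix with entries $\wh{x}_{pq}$ corresponding to $B_{ij}$. In a product of such matrices the entries are multiplied in the order written.

\begin{defn}[{\cite[\S\S~4--5]{Rem}}]
	The universal simply-laced quantum connection is $d - \wh{\varpi}$, where $\wh{\varpi} = \sum_i \wh{H}_i \, dt_i$ and $\wh{H}_i \colon \mathbf{B} \to \Rees(A)$ is given by
	\begin{equation}
		\label{eq:quantum}
		\begin{split}
			\wh{H}_i ={}& \hslash^4 \sum_{m \in I_i \setminus \{i\}} \ \sum_{j,l \notin I_i} \frac{\phi_{ij}\phi_{il}}{t_i - t_m} \Tr\bigl( \wh{B}_{li}\wh{B}_{ij}\wh{B}_{jm}\wh{B}_{ml} \bigr) \\
			&+ \hslash^3 \sum_{j,l \notin I_i} \phi_{ij}\phi_{il} \Tr\bigl( \wh{B}_{ij}\wh{B}_{jl}\wh{B}_{li} \bigr) \\
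			&+ \frac{\hslash^2}{2} \sum_{j \notin I_i} \phi_{ij}^2(t_j - \varepsilon_{ij}t_i) \Bigl( \Tr\bigl( \wh{B}_{ij}\wh{B}_{ji} \bigr) + \Tr\bigl( \wh{B}_{ji}\wh{B}_{ij} \bigr) \Bigr) .
		\end{split}
	\end{equation}
	The Hamiltonians act by left multiplication on $\Rees(A)$, or on its completion.
\end{defn}

Formula~\eqref{eq:quantum} spells out the prescription of~\cite{Rem}. The two orderings of a 2-cycle are averaged, and a degenerate 4-cycle (the case $j = l$) is anchored at its centre $j$. In all other cycles the entries commute, so no choice is involved. The semiclassical limit of $\wh{H}_i$ is visibly $H_i$.

\begin{thm}
	\label{thm:main}
	For all $i,j \in I$ one has
	\[
		\bigl[ \wh{H}_i,\wh{H}_j \bigr] = 0 = \frac{\partial \wh{H}_i}{\partial t_j} - \frac{\partial \wh{H}_j}{\partial t_i} .
	\]
\end{thm}

These identities hold in $\Rees(A)$. They therefore persist in its completion, in every module, and at $\hslash = 1$.

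\section{Proof of strong flatness}
\label{sec:flatness}

\subsection{Change of ordering}

\begin{lem}
	\label{lem:ordering}
	There are elements $Z_{im} = Z_{mi}$ in the centre of $A^{\mathbb{T}}$, of order at most two and independent of $t$, such that
	\[
		\wh{H}_i = \Sy_{\hslash}(H_i) + \hslash^4 \sum_{m \in I_i \setminus \{i\}} \frac{Z_{im}}{t_i - t_m} .
	\]
\end{lem}

\begin{proof}
	The quadratic terms of~\eqref{eq:quantum} are symmetrised by definition. The cubic terms, and the quartic terms with $j \neq l$, are sums of products of commuting generators, so they are symmetrised too.

	For the terms with $j = l$, the commutation relations give
	\[
		\wh{B}_{ji}\wh{B}_{ij} = \Sy(B_{ji}B_{ij}) - \frac{d_i}{2\phi_{ij}} \Id_j, \qquad \wh{B}_{jm}\wh{B}_{mj} = \Sy(B_{jm}B_{mj}) - \frac{d_m}{2\phi_{ij}} \Id_j .
	\]
	Since $m \neq i$, the generators in the first product commute with those in the second, and $\Sy$ is multiplicative on such products. Multiply the two matrices, take the trace, multiply by $\phi_{ij}^2$ and sum over $j \notin I_i$. This gives the stated formula, with
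	\[
		Z_{im} = -\frac{d_i\nu_m + d_m\nu_i}{2} + \frac{d_id_m}{4} \sum_{j \notin I_i} d_j, \qquad \nu_i = \sum_{j \notin I_i} \phi_{ij} \, \Sy\bigl( \Tr(B_{ij}B_{ji}) \bigr) .
	\]
	By~\eqref{eq:bracket}, the commutator $[\nu_i,\wh{x}_{pq}]$ equals $-\wh{x}_{pq}$ if $p$ belongs to the node $i$, equals $\wh{x}_{pq}$ if $q$ does, and vanishes otherwise. So $\ad \nu_i$ is the derivation by which an element of the Lie algebra of $\mathbb{T}$ acts on $A$. Hence the invariant element $\nu_i$ is central in $A^{\mathbb{T}}$, and so is $Z_{im}$.
\end{proof}

\subsection{Time-dependent term}

By Lemma~\ref{lem:ordering},
\[
	\wh{\varpi} = \Sy_{\hslash}(\varpi) + \hslash^4 \sum_{\{i,m\}} Z_{im} \, d\log(t_i - t_m) ,
\]
where the sum runs over unordered pairs of distinct nodes in a common part. The map $\Sy_{\hslash}$ is linear and independent of $t$, and $\varpi$ is closed by Theorem~\ref{thm:classical}. Hence $d\wh{\varpi} = 0$.

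\subsection{Vanishing commutators}

The elements $\Sy_{\hslash}(H_i)$ have coefficients in $A^{\mathbb{T}}$, where the $Z_{im}$ are central. So Lemma~\ref{lem:ordering}, Proposition~\ref{prop:key} and Theorem~\ref{thm:classical} give in turn
\[
	\bigl[ \wh{H}_i,\wh{H}_j \bigr] = \bigl[ \Sy_{\hslash}(H_i),\Sy_{\hslash}(H_j) \bigr] = \hslash^2 \, \Sy_{\hslash}\bigl( \{H_i,H_j\} \bigr) = 0 .
\]
This proves Theorem~\ref{thm:main}. \qed

\begin{rem}
	A remark at the end of~\cite[\S~3]{Rem} sets symmetrisation aside on the ground that it does not preserve flatness. It does not preserve brackets in general, but the proof above shows that the system $\Sy_{\hslash}(H_i)$ is itself strongly flat.
\end{rem}

\section{The KZ, DMT and FMTV connections and the bipartite graph}
\label{sec:reduction}

\subsection{The three connections}

Take two parts $I^0$ and $I^{\infty}$, read at $0$ and $\infty$. Put $W^0 = \bigoplus_{j \in I^0} V_j = \C^n$, $\mathfrak{g} = \mathfrak{gl}(W^0)$ and $T = \sum_{j \in I^0} t_j \Id_j \in \mathfrak{g}$. Let $U$ be the tensor product of copies of $U(\mathfrak{g})$ indexed by $I^{\infty}$. A superscript $(i)$ marks the $i$th factor, and inside $U$ we write $e_{pq} = \sum_i e_{pq}^{(i)}$.

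When all the $V_j$ with $j \in I^0$ are lines we identify $I^0$ with $\{1,\dotsc,n\}$, and put $K_{jl} = \frac12(e_{jl}e_{lj} + e_{lj}e_{jl})$. With $i,m \in I^{\infty}$ and $j,l \in I^0$, the systems to be recovered are
\begin{align*}
	\wh{H}_i^{\mathrm{KZ}} &= \sum_{m \neq i} \frac{\Omega^{(im)}}{t_i - t_m}, &
	\wh{H}_j^{\mathrm{DMT}} &= \sum_{l \neq j} \frac{K_{jl}}{t_j - t_l}, \\
	\wh{H}_i^{\mathrm{FMTV}} &= \wh{H}_i^{\mathrm{KZ}} + T^{(i)}, &
	\wh{H}_j^{\mathrm{FMTV}} &= \sum_{l \neq j} \frac{F_{jl}}{t_j - t_l} + \sum_i t_i e_{jj}^{(i)} .
\end{align*}
For DMT the set $I^{\infty}$ has one element. For FMTV, $F_{jl}$ is the product of $e_{jl}$ and $e_{lj}$ with the positive root vector on the left, so that $F_{jl} = K_{jl} \pm \frac12(e_{jj} - e_{ll})$.

As in~\cite{Rem}, the parameter $\hslash$ is inserted by giving the generators of $U$ order two, and multiplying the terms with a pole by $\hslash^4$ and the other terms by $\hslash^2$. Two such systems are \emph{semiclassically equivalent} if they then have the same semiclassical limit in $\gr U$.

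\subsection{Quantum Hamiltonian reduction}

For $i \in I^{\infty}$ let $Q_i \colon V_i \to W^0$ and $P_i \colon W^0 \to V_i$ be the components of $\Gamma$. Their entries satisfy $[\wh{Q}_{pr},\wh{P}_{r'q}] = \delta_{pq}\delta_{rr'}$, where $p,q$ index the basis of $W^0$ and $r,r'$ that of $\bigoplus_{i \in I^{\infty}} V_i$. For $E = \wh{Q}_i\wh{P}_i$ it follows that
\[
	[E_{pq},E_{p'q'}] = \delta_{pq'}E_{p'q} - \delta_{qp'}E_{pq'} .
\]
Hence there is an algebra morphism
\[
	\wh{\mu} \colon U \longrightarrow A, \qquad e_{qp}^{(i)} \longmapsto \bigl( \wh{Q}_i\wh{P}_i \bigr)_{pq} .
\]

The group $G^{\infty} = \prod_{i \in I^{\infty}} \GL(V_i)$ acts on $A$, with quantum comoment map $\wh{\mu}_{\infty} \colon U(\mathfrak{g}^{\infty}) \to A$ given by the matrices $-\wh{P}_i\wh{Q}_i$. The quantum Hamiltonian reduction at a two-sided ideal $\mathfrak{I} \subseteq U(\mathfrak{g}^{\infty})$ is
\[
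	R_{\mathfrak{I}} = A^{G^{\infty}} \big/ \bigl( A \, \wh{\mu}_{\infty}(\mathfrak{I}) \bigr)^{G^{\infty}} .
\]

\begin{lem}
	\label{lem:reduction}
	The image of $\wh{\mu}$ is $A^{G^{\infty}}$, and $\wh{\mu}$ is injective if $d_i \geq n$ for all $i \in I^{\infty}$. In particular $\wh{\mu}$ induces an isomorphism $U/\mathfrak{I}' \simeq R_{\mathfrak{I}}$, where $\mathfrak{I}'$ is the preimage of $A \, \wh{\mu}_{\infty}(\mathfrak{I})$ in $U$.
\end{lem}

\begin{proof}
	The entries of $\wh{Q}_i\wh{P}_i$ are invariant. Their symbols, the entries of $Q_iP_i$, generate $A_0^{G^{\infty}}$ by the first fundamental theorem of invariant theory for general linear groups~\cite{Wey}. Induction on the order gives the first claim. If $d_i \geq n$ then every element of $\mathfrak{g}$ has the form $Q_iP_i$, so these symbols are algebraically independent. The Poincar\'e--Birkhoff--Witt theorem then gives injectivity.
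\end{proof}

\begin{thm}
	\label{thm:reduction}
	Set $\hslash = 1$ and $D = \sum_{i \in I^{\infty}} d_i$. For $i \in I^{\infty}$ one has
	\begin{equation}
		\label{eq:red1}
		\wh{H}_i = \wh{\mu}\Bigl( \wh{H}_i^{\mathrm{KZ}} + T^{(i)} - \frac{d_i}{2}\Tr T \Bigr) .
	\end{equation}
	If all the $V_j$ with $j \in I^0$ are lines, then for $j \in I^0$ one has
	\begin{equation}
		\label{eq:red2}
		\wh{H}_j = \wh{\mu}\Biggl( \sum_{l \neq j} \frac{K_{jl} - \frac12(e_{jj} + e_{ll}) + D}{t_j - t_l} + \sum_{i \in I^{\infty}} t_i \Bigl( e_{jj}^{(i)} - \frac{d_i}{2} \Bigr) \Biggr) .
	\end{equation}
	Consequently, for every ideal $\mathfrak{I}$, the reduced system in $R_{\mathfrak{I}} \simeq U/\mathfrak{I}'$ is the image of:
	\begin{enumerate}
		\item the KZ system, if $I^0$ is one node and its time is set to zero;
		\item a system semiclassically equivalent to DMT, if the $V_j$ with $j \in I^0$ are lines, and $I^{\infty}$ is one node whose time is set to zero;
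		\item a system semiclassically equivalent to FMTV, if the $V_j$ with $j \in I^0$ are lines.
	\end{enumerate}
\end{thm}

\begin{proof}
	There are no 3-cycles, all the $\phi_{ij}\phi_{il}$ equal $1$, and all the $\varepsilon_{ij}$ vanish. For $i \in I^{\infty}$ and $j \in I^0$, the average of the two traces in the last line of~\eqref{eq:quantum} is
	\[
		\Tr\bigl( \wh{B}_{ji}\wh{B}_{ij} \bigr) - \frac{d_id_j}{2} = \wh{\mu}\bigl( \Id_j^{(i)} \bigr) - \frac{d_id_j}{2} .
	\]
	This accounts for the terms without poles in~\eqref{eq:red1} and~\eqref{eq:red2}.

	The coefficient of $(t_i - t_m)^{-1}$ in $\wh{H}_i$ is $\Tr(\wh{Q}_i\wh{P}_i\wh{Q}_m\wh{P}_m) = \wh{\mu}(\Omega^{(im)})$, which proves~\eqref{eq:red1}. In the coefficient of $(t_j - t_l)^{-1}$ in $\wh{H}_j$ we move the first factor to the end:
	\[
		\begin{split}
			\sum_{r,r'} \wh{P}_{r'j}\wh{Q}_{jr}\wh{P}_{rl}\wh{Q}_{lr'}
			&= \sum_{r,r'} \wh{Q}_{jr}\wh{P}_{rl}\wh{Q}_{lr'}\wh{P}_{r'j} - \sum_r \wh{P}_{rl}\wh{Q}_{lr} \\
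			&= \wh{\mu}(e_{lj}e_{jl} - e_{ll} + D) .
		\end{split}
	\]
	Since $e_{lj}e_{jl} = K_{jl} + \frac12(e_{ll} - e_{jj})$, this proves~\eqref{eq:red2}.

	Statement (1) is~\eqref{eq:red1} with $T = 0$. In cases (2) and (3), the arguments of $\wh{\mu}$ differ from the DMT and FMTV Hamiltonians by elements of order at most two in the terms weighted by $\hslash^4$, and by scalars in the terms weighted by $\hslash^2$. These differences vanish in the semiclassical limit.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:reduction} together prove the theorem stated in the introduction.

\section*{Conclusion/Outlook}

The step from classical to quantum commutativity used only three properties of the Hamiltonians: torus invariance, invariance under transposition, and degree at most four. Proposition~\ref{prop:key} thus applies to any other family with these properties. The bound on the degree is needed in our argument, because the cubic invariant $x_{pq}x_{qr}x_{rp} - x_{qp}x_{rq}x_{pr}$ is odd under transposition. For Hamiltonians of higher degree the two symmetries still constrain the quantum correction, but no longer force it to vanish.

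\end{document}
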